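\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,xspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{Def}[theorem]{Definition}
\newenvironment{myproof}{\noindent{\sc Proof:}}{\hfill$\Box$\medskip}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\maxcut{\textsc{MaxCut}\xspace}
\newcommand\N{\mathcal{N}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}
\title{Annealing, Thermal or Quantum, Does Not Beat $0.5$ for {\sc MaxCut}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the worst-case approximation factor of simulated annealing for weighted \maxcut is $0.5$, the factor of a random cut. This holds from a random start, on nearly bipartite graphs, for $2^{\Omega(n)}$ steps, and for every temperature schedule, including schedules chosen adaptively with full knowledge of the graph and the current cut. The lower bound covers every single-flip local search in which a vertex with larger gain is at least as likely to be flipped. Steepest ascent, threshold accepting and parallel tempering are all of this kind. For slow cooling, we obtain the same factor on simple unweighted graphs.

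We then prove that the quantum adiabatic algorithm also has worst-case factor $0.5$, for annealing times ranging from a large constant up to $2^{\Omega(n)}$. On all of our instances, known algorithms based on random walks find a nearly optimal cut in polynomial time.
\end{abstract}

\section{Introduction}

In the \maxcut problem we are given a graph $G=(V,E)$ with nonnegative edge weights $w_{uv}$. A cut is an assignment $\sigma\in\{\pm1\}^V$, and its \emph{value} is the fraction of the total weight on edges whose endpoints get different signs. We write $\maxcut(G)$ for the largest value. A random cut has expected value $0.5$. Semidefinite programming achieves an approximation factor of $0.878\ldots$~\cite{GW95}, and no larger constant is possible unless $\mathrm{P}=\mathrm{NP}$~\cite{KKMO07,OAI26}.

Which methods can improve on $0.5$ by a constant? Strong linear programming hierarchies cannot~\cite{dlVKM07,STT07}. Eigenvectors can, as Trevisan showed~\cite{Tre09}. Kale and Seshadhri~\cite{KS11} showed that counting the parities of random walks is enough, and asked whether other techniques can be used for \maxcut.

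The obvious candidates are the heuristics that are routinely run on \maxcut in practice: local search, simulated annealing~\cite{KGV83}, and quantum annealing~\cite{KN98,FGGS00}. It is easy to exhibit a local optimum whose value is close to half the optimum, but this says little. These heuristics start from a random cut or a uniform superposition, and annealing is designed to escape local optima. Given unlimited time it finds the optimum~\cite{Haj88}. We know of no earlier result that decides whether annealing beats $0.5$ on every graph in polynomial time.

\subsection{Our contributions}

1. We show that it does not, and that the reason has nothing to do with the Boltzmann distribution. The \emph{gain} of a vertex $v$ is the change in cut weight caused by flipping it, $g_v=\sigma_v\sum_u w_{uv}\sigma_u$.

\begin{Def}[Gain-monotone algorithm.]
In each step, such an algorithm chooses probabilities $\pi_v$ with $\sum_v\pi_v\le1$, subject only to the rule that $g_u\ge g_v$ implies $\pi_u\ge\pi_v$. It then flips vertex $v$ with probability $\pi_v$, and otherwise does nothing. The choice of $\pi$ may depend arbitrarily on the graph and the entire history.
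\end{Def}

Picking a uniformly random vertex and flipping it with probability $f(g_v)$ is gain-monotone for any nondecreasing $f$, and $f$ may change in every step. This includes the Metropolis and heat-bath rules with any cooling or reheating schedule, threshold accepting, and each replica of parallel tempering. Steepest ascent with random tie-breaking is also gain-monotone.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there are $c>0$ and an infinite family of weighted graphs with $\maxcut\ge1-\delta$ for which the following holds. Run any gain-monotone algorithm on the $n$-vertex member of the family, starting from a uniformly random cut. With probability at least $1-e^{-cn}$, no cut seen in the first $e^{cn}$ steps has value above $0.5+\delta$.

There is also a family for which this holds with $\delta=O(1/\log n)$ and with $n^{1/3}$ in place of $cn$.
\end{theorem}

The starting cut already has expected value $0.5$, so this bound is tight. By a union bound, subexponentially many restarts or replicas do not help.

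\medskip
2. Weights are not needed to defeat textbook annealing. Consider heat-bath dynamics with inverse temperatures $\beta_0\le\beta_1\le\cdots$, and put $\tau=\lceil n\log^3n\rceil$. Call the schedule \emph{slow} if $\beta_0\le1/n$ and $\beta_{t+\tau}\le2\max(\beta_t,1/n)$ for all $t$. That is, it starts hot and spends at least $\log^3n$ sweeps on each halving of the temperature.

\begin{theorem}\label{thm:simple}
For every $\delta>0$ there is an infinite family of simple unweighted graphs with $\maxcut\ge1-\delta$ for which the following holds. Run heat-bath annealing with any slow schedule from a uniformly random cut. With probability $1-o(1)$, no cut seen in the first $\exp(n^{1/25})$ steps has value above $0.5+\delta$.
\end{theorem}

3. Tunneling does not help either. The quantum adiabatic algorithm with annealing time $T$ starts in $|+\rangle^{\otimes n}$, evolves under $H(t/T)$ for $0\le t\le T$, and measures a cut. Here
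\[
H(s)=-(1-s)\sum_vX_v+s\sum_{\{u,v\}\in E}w_{uv}Z_uZ_v .
\]

\begin{theorem}\label{thm:quantum}
For every $\delta>0$ there is $c>0$ such that the following holds whenever $n\ge1/c$ and $1/c\le T\le e^{cn}$. There is a weighted graph with between $n/2$ and $n$ vertices, all weighted degrees in $[1,1/c]$, and $\maxcut\ge1-\delta$, on which the adiabatic algorithm with time $T$ outputs a cut of expected value at most $0.5+\delta$.
\end{theorem}

On graphs with $\maxcut\ge1-\delta$, the random-walk algorithm of~\cite{KS11} finds in polynomial time a cut whose value tends to $1$ as $\delta\to0$. Our theorems therefore separate random walks on the graph from annealing on the space of cuts by the largest possible margin in approximation factor.

\subsection{Related work}

Lower bounds for annealing go back to Sasaki and Hajek~\cite{SH88} for matchings and Jerrum~\cite{Jer92} for cliques. Closest in spirit to Theorem~\ref{thm:main} is the work of Chen, Mikulincer, Reichman and Wein~\cite{CMRW23}, who give approximation lower bounds for independent set under arbitrary temperature sequences. Wegener~\cite{Weg05} used edge weights of different scales to build spanning tree instances on which no single temperature works, although cooling does. We also use several scales, but couple them so that no sequence of temperatures works. On the positive side, Metropolis and Glauber dynamics succeed on various planted instances~\cite{JS98,LMRRW24}. Recent work on random walks for \maxcut has moved to sublinear time~\cite{FR26,Yos26}.

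The adiabatic algorithm is known to need exponential time to find exact optima of specially built cost functions~\cite{vDMV01,Rei04}. Earlier approximation lower bounds for \maxcut rest on light cones, and so apply only to circuits of at most logarithmic depth or to correspondingly short evolutions~\cite{BKKT20,FGG20,MKB22}. Theorem~\ref{thm:quantum} reaches exponential time.

Three of our tools are standard: a drift bound in the style of Hajek~\cite{Haj82}, the first-order adiabatic expansion (see~\cite{JRS07}), and exponential weights in the style of Combes and Thomas~\cite{CT73}. We prove the forms that we need.

\section{Overview and Intuition}

Start with a complete bipartite graph on sides $A$ and $B$. Annealing solves it easily: a small bias in $A$ creates a larger opposite bias in $B$, and so on. Now pair up the vertices within each side, and join each pair by an edge that carries an $\eps$ fraction of their degree. The pair edges hardly affect the optimum. However, while the two sides are nearly unbiased, a vertex feels its partner more strongly than all its other neighbors together. If every pair is split, both sides are unbiased and the value is about $0.5$.

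This is not yet enough. At a temperature near the weight of the pair edges, the pairs break and respond to the bias, and the bias is amplified by a factor of about $1/\eps$. To prevent this we use $L\gg1/\eps$ \emph{levels}. Each level holds a $1/L$ fraction of the weight, and degrees grow geometrically from one level to the next. At any temperature, the heavier levels are frozen into split pairs and the lighter levels are random. Neither kind responds to the bias. Only a constant number of levels respond, so the amplification drops to about $1/(\eps L)$, which is less than $1$.

An adaptive algorithm could try to bias the levels one at a time, storing the bias in levels that it then leaves alone. A potential function shows that it cannot. Roughly, it can only bias a level by using up unsplit pairs there, and making new unsplit pairs erases the stored bias at a comparable rate.

In the quantum setting the transverse field plays the part of temperature. The same sum over levels shows that the bipartite edges are a small perturbation of the pair edges, as long as few pairs are excited. So the unbiased state stays metastable along the whole path.

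In a simple graph no single edge can dominate a vertex. There we use a dense core that orders first, in a pattern that cancels the field on every other vertex.

\section{The Layered Graph}\label{sec:graph}

Fix integers $L\ge1000$ and $N\ge1$, and put $\eps=1000/L$.

\begin{center}
\fbox{\begin{minipage}{0.95\columnwidth}
{\sc Layered} \qquad {\bf Parameters:} $L,N$.
\begin{enumerate}
\item There are two sides $A$ and $B$, each with levels $j=1,\dots,L$. On each side, level $j$ consists of $n_j=4^{L-j}N$ disjoint pairs of vertices.
\item A vertex $v$ at level $j$ has mass $\mu_v=\mu_j=1/(2Ln_j)$.
\item Every $u\in A$ and $v\in B$ are joined by an edge of weight $\mu_u\mu_v$.
\item The two vertices of a pair at level $j$ are joined by an edge of weight $\eps\mu_j$.
\end{enumerate*}
\end{minipage}}
\end{center}

The graph has $n=\frac43(4^L-1)N$ vertices, and each side has mass $1$. The edges between the sides have total weight $1$ and the pair edges have total weight $\eps$. Hence $\maxcut\ge1-\eps$. Define the \emph{bias} $M_A=\sum_{v\in A}\mu_v\sigma_v$, and likewise $M_B$. The cut edges between the sides weigh $(1-M_AM_B)/2$, so
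\begin{equation}\label{eq:value}
\text{value}(\sigma)\ \le\ \tfrac12+\tfrac12|M_AM_B|+\eps .
\end{equation}

Our main bound for gain-monotone algorithms is the following.

\begin{Lem}\label{lem:bias}
Run a gain-monotone algorithm on {\sc Layered}$(L,N)$ for $T\ge1$ steps from a uniformly random cut. Except with probability $T\,2^{L+4}\exp(-N/(22L^2))$, we have $|M_A|,|M_B|\le5/L$ throughout.
\end{Lem}

\begin{myproof} (of Theorem~\ref{thm:main})
By~(\ref{eq:value}), the cuts in Lemma~\ref{lem:bias} have value at most $0.5+2\eps$. For the first family, fix $L$ with $2\eps\le\delta$ and let $N$ grow, so that $N=\Omega(n)$. For the second, take $N=4^L$. Then $L=\Theta(\log n)$ and $N=\Theta(\sqrt n)$.
\end{myproof}

We will use the next claim here and again in Section~\ref{sec:book}.

\begin{claim}\label{clm:drift}
Let $(Z_t)$ be an adapted process with increments $\Delta_t=Z_{t+1}-Z_t$ bounded by $\rho$ in absolute value, and with $Z_0\le a$. Let $t^*$ be a stopping time and $\lambda>0$. Suppose that $\E[e^{\lambda\Delta_t}\mid\text{past}]\le1$ whenever $t<t^*$ and $Z_t>a$. Then for $h>0$,
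\[
\Pr[\,Z_t\ge a+h\text{ for some }t\le\min(t^*,T)\,]\ \le\ Te^{-\lambda(h-\rho)} .
\]
If $\lambda\rho\le1$, the condition on $\Delta_t$ follows from $\E[\Delta_t\mid\text{past}]\le-\lambda\,\E[\Delta_t^2\mid\text{past}]$.
\end{claim}

\begin{myproof}
Fix $r\le T$ and suppose that $Z_{r-1}\le a<Z_r$. From time $r$ on, $e^{\lambda Z_t}$ is a supermartingale if we stop it at $t^*$ or when $Z_t$ returns to $(-\infty,a]$. It starts at a value of at most $e^{\lambda(a+\rho)}$. Apply the maximal inequality and sum over $r$. The last statement uses $e^x\le1+x+x^2$ for $|x|\le1$.
\end{myproof}

\subsection{Proof of Lemma~\ref{lem:bias}}

We describe everything for side $A$; side $B$ is symmetric. Call a pair \emph{split} if its vertices have different signs. At level $j$, let $p_j$ be the fraction of unsplit pairs. Let $b_j$ be the fraction of $(+,+)$ pairs minus the fraction of $(-,-)$ pairs. Then $|b_j|\le p_j$ and $M_A=\frac1L\sum_jb_j$. Set $p_{L+1}=0$.

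\begin{Def}[The potentials.]
For $1\le k\le L+1$ and $\eta\in\{\pm1\}^{k-1}$, put
\[
\Phi_{k,\eta}=\sum_{j<k}\eta_jb_j+2p_k,\qquad \ell_k=3+k/L .
\]
A cut is \emph{safe} if $\Phi_{k,\eta}<\ell_k$ for all $k$ and $\eta$, on both sides.
\end{Def}

Taking $k=L+1$ shows that a safe cut has $|M_A|,|M_B|\le5/L\le\eps/2$. So it suffices to show that the cut stays safe.

Any gain-monotone step is a mixture of doing nothing and of \emph{threshold steps}. A threshold step flips a uniformly random vertex of a set $S_\theta=\{v:g_v\ge\theta\}$. For a function $F$ of the cut, let $\mathcal{D}F$ be the sum, over $v\in S_\theta$, of the change in $F$ caused by flipping $v$. The expected change in $F$ is then $\mathcal{D}F/|S_\theta|$.

\begin{claim}\label{clm:push}
Suppose that the cut is safe and $\Phi_{k,\eta}>\ell_k-1/(2L)$. For every $\theta$, either no flip in $S_\theta$ increases $\Phi_{k,\eta}$, or $\mathcal{D}\Phi_{k,\eta}\le-1/L$.
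\end{claim}

\begin{myproof}
A vertex $v\in A$ with partner $v'$ has gain $g_v=\mu_v(\sigma_vM_B+\eps\sigma_v\sigma_{v'})$. Since $|M_B|\le\eps/2$, the gain is positive if the pair is unsplit and negative if it is split. At level $j$, we have $|g_v|\in I_j=[\frac12\eps\mu_j,\frac32\eps\mu_j]$. These intervals are disjoint and increase with $j$, because $\mu_{j+1}=4\mu_j$. Let $c$ be the first level with $\max I_c\ge|\theta|$, or $c=L+1$ if there is none.

A flip at level $j$ changes each of $b_j$ and $p_j$ by $\pm1/n_j$. The vertices of all unsplit pairs at that level together contribute $-2b_j$ to $\mathcal{D}b_j$ and $-2p_j$ to $\mathcal{D}p_j$. The vertices of all split pairs together contribute $0$ to $\mathcal{D}b_j$. Any subset of them contributes at most $1$ in absolute value to $\mathcal{D}b_j$, and at most $2$ to $\mathcal{D}p_j$.

\medskip\noindent{\bf Case 1:} $\theta\le0$. Then $S_\theta$ contains every vertex of every unsplit pair. Of the vertices in split pairs, it contains all those below level $c$ and none above level $c$. Hence
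\[
\mathcal{D}\Phi_{k,\eta}\le-2\sum_{j<k}\eta_jb_j+1+2(2-2p_k)=5-2\Phi_{k,\eta}\le-1 .
\]

\noindent{\bf Case 2:} $\theta>0$. Then $S_\theta$ contains only vertices of unsplit pairs: none below level $c$, and all those above level $c$. If $k\le c$, a flip leaves $b_1,\dots,b_{k-1}$ unchanged and cannot increase $p_k$, so we are done.

Let $k>c$, and write $\Phi_c$ for the potential with index $c$ and signs $\eta_1,\dots,\eta_{c-1}$. Put $Q=\sum_{c<j<k}\eta_jb_j+2p_k$. Level $c$ contributes at most $2p_c$, so $\mathcal{D}\Phi_{k,\eta}\le2p_c-2Q$. On the other hand,
\[
Q=\Phi_{k,\eta}-\Phi_c+2p_c-\eta_cb_c\ \ge\ \Phi_{k,\eta}-\Phi_c+p_c .
\]
Safety gives $\Phi_c<\ell_c\le\ell_k-1/L$. Therefore $\mathcal{D}\Phi_{k,\eta}\le-2(\Phi_{k,\eta}-\Phi_c)\le-1/L$.
\end{myproof}

We can now finish the proof of Lemma~\ref{lem:bias}. By Hoeffding's inequality, the initial cut has all $|b_j|\le1/L$ on both sides, except with probability $4Le^{-N/L^2}$. In that event every potential starts at or below $3$.

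A flip at level $j$ changes a potential by at most $2/n_j\le2/N$. The sum of the squared changes over all vertices is at most $\sum_j2n_j(2/n_j)^2<11/N$. Take $\lambda=N/(11L)$. By Claim~\ref{clm:push}, under its hypotheses, every threshold step satisfies $\E e^{\lambda\Delta}\le1$ for the change $\Delta$ in $\Phi_{k,\eta}$. So does every mixture of such steps.

Apply Claim~\ref{clm:drift} with $a=\ell_k-1/(2L)$, $h=1/(2L)$ and $\rho=2/N$, taking $t^*$ to be the first unsafe time. A given potential reaches $\ell_k$ by time $\min(t^*,T)$ with probability at most $2T\exp(-N/(22L^2))$. There are fewer than $2^{L+2}$ potentials, and the lemma follows. \hfill$\Box$

\section{Simple Graphs}\label{sec:book}

\begin{center}
\fbox{\begin{minipage}{0.95\columnwidth}
{\sc Book} \qquad {\bf Parameters:} $R,k$.
\begin{enumerate}
\item Take a complete bipartite graph on two sets $X,Y$ of $k$ \emph{hubs} each.
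\item For each $x\in X$ and $y\in Y$, add $R$ new vertices, called \emph{pages}, each adjacent to exactly $x$ and $y$.
\end{enumerate}
\end{minipage}}
\end{center}

This graph has $n=2k+Rk^2$ vertices and $(2R+1)k^2$ edges. Separating the hubs from the pages shows that $\maxcut\ge2R/(2R+1)$. We fix $R$ and let $k\to\infty$; implicit constants may depend on $R$.

Step $t$ of the heat-bath dynamics picks a uniformly random vertex $z$. It resamples $\sigma_z$ so that its mean is $-\tanh(\beta_th_z)$, where $h_z$ is the sum of the signs of the neighbors of $z$.

For a hub $x$, let $P_x$ be the sum of the signs of the pages adjacent to it. Call a cut \emph{calm} if $|P_x|\le k^{0.6}$ for all hubs, and the sum of the signs of all pages is at most $k^{1.3}$ in absolute value.

\begin{Lem}\label{lem:calm}
For any slow schedule, with probability $1-o(1)$ the cut is calm at all times up to $T=\exp(k^{0.1})$.
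\end{Lem}

\begin{myproof} (of Theorem~\ref{thm:simple})
Exactly $(Rk-\sigma_xP_x)/2$ of the edges from a hub $x$ to its pages are cut. So a calm cut has at most $(R+1)k^2+k^{1.6}$ edges, and its value is at most $(R+1)/(2R+1)+o(1)$. Take $R$ large, and note that $k^{0.1}\ge n^{1/25}$ for large $k$.
\end{myproof}

\subsection{Proof of Lemma~\ref{lem:calm}}

We implement a page update by drawing a uniform sign $\xi$ and a uniform $U\in[0,1]$. If $U<|\tanh(\beta_th_z)|$, the update is \emph{forced} and we set $\sigma_z=-\mathrm{sign}(h_z)$. Otherwise we set $\sigma_z=\xi$. Let $\xi_z$ be the sign drawn at the latest update of page $z$, and call $z$ \emph{flagged} if that update had $U<2k^{-3/4}$. Before its first update, $z$ is unflagged and $\xi_z$ is its initial sign.

Fix the sequence of vertices picked. At any fixed time, the signs $\xi_z$ are then independent and uniform, and the flags are independent, each with probability at most $2k^{-3/4}$. By Hoeffding's inequality and a union bound, the following event $\mathcal{E}$ has probability $1-o(1)$. At all times up to $T$, the quantity
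\[
\Bigl|\sum_z\xi_z\Bigr|+2\cdot\#\{z\text{ flagged}\}
\]
is at most $k^{0.6}$ over the pages of each hub, and at most $k^{1.3}$ over all pages. On $\mathcal{E}$, the cut is calm for as long as every forced update has been flagged.

Let $t_1$ be the first time with $\beta_t>k^{-3/4}$. Pages have degree $2$, so all forced updates before $t_1$ are flagged. Thus we are done if $t_1>T$. Assume that $t_1\le T$, and let $t_0$ be the first time with $\beta_t\ge4/k$. Slowness gives
\[
4\le k\beta_t\le16\ \text{ for }t_0\le t\le t_0+\tau,\qquad \beta_t>k^{-3/4}/2\ \text{ for }t\ge t_1-\tau .
\]
In particular $t_0+\tau<t_1-\tau$.

Let $t^*$ be the first time at which the cut is not calm. Let $u$ be the average sign in $X$, let $v$ be minus the average sign in $Y$, and write $b=k\beta_t$. Conditioned on the past, the increments in one step satisfy
\begin{equation}\label{eq:uv}
n\E\Delta u=-u+\frac1k\sum_{x\in X}\tanh(bv-\beta_tP_x),\qquad
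n\E\Delta v=-v+\frac1k\sum_{y\in Y}\tanh(bu+\beta_tP_y).
\end{equation}

\begin{claim}\label{clm:order}
With probability $1-o(1)$, either $t^*\le t_0+\tau$, or at some time in $[t_0,t_0+\tau]$ the numbers $u,v$ have the same sign and $|u|,|v|\ge0.59$.
\end{claim}

\begin{myproof}
Put $m=(u+v)/2$ and $d=(u-v)/2$. Both change by at most $1/k$ in a step, and $n\E(\Delta d)^2\le2/k$. Before time $\min(t^*,t_1)$, equation~(\ref{eq:uv}) gives $n\E\Delta d\le-d+k^{-0.15}$ when $d>0$, and symmetrically when $d<0$. Initially $|d|\le0.0005$ with probability $1-o(1)$. Apply Claim~\ref{clm:drift} to $\pm d$ with $a=h=0.0005$ and $\lambda=k/5000$. With probability $1-o(1)$, we get $|d|\le0.001$ up to time $\min(t^*,t_1)$.

Now consider a time in $[t_0,t_0+\tau]$ at which the cut is calm, $|d|\le0.001$ and $|m|\le0.6$. The average of $P_x$ over $X$, or of $P_y$ over $Y$, is at most $k^{0.3}$ in absolute value. A second-order Taylor expansion of~(\ref{eq:uv}) therefore gives
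\[
n\E\Delta m=-m+\frac{\sinh2bm}{\cosh2bm+\cosh2bd}+O(k^{-0.7}).
\]
The fraction has the sign of $m$, and its absolute value is at least $\tanh(4|m|)/1.001\ge1.6|m|$. So $m\cdot n\E\Delta m\ge m^2/2-O(|m|k^{-0.7})$. Since $b\le16$, each hub update flips the hub with probability bounded below. Hence $n\E(\Delta m)^2=\gamma/k$ with $\gamma_0\le\gamma\le2$, for a constant $\gamma_0>0$.

Let $\varphi=\ln(m^2+2/k)$ and $r=m^2/(m^2+2/k)$. The third derivative of $\varphi$ is $O(k^{3/2})$, so Taylor's theorem gives
\[
n\E\Delta\varphi\ \ge\ r+\frac\gamma2(1-r)(1-2r)-o(1).
\]
This is at least $3\gamma_0/16-o(1)$ when $r\le1/4$, and at least $1/8-o(1)$ otherwise. The range of $\varphi$ has length $O(\log k)$. By optional stopping, the expected number of steps after $t_0$ until one of our conditions fails is $O(n\log k)=o(\tau)$. So with probability $1-o(1)$, before time $t_0+\tau$ either the cut stops being calm or $|m|$ exceeds $0.6$ while $|d|\le0.001$.
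\end{myproof}

By symmetry, suppose that the second outcome of the claim occurs with $u,v\ge0.59$. At any later time when the cut is calm, $v\ge1/2$ and $u<0.59$, equation~(\ref{eq:uv}) gives $n\E\Delta u\ge\tanh(1.9)-0.59>0.3$. Also $n\E(\Delta u)^2\le4/k$. The same holds with $u$ and $v$ exchanged. Apply Claim~\ref{clm:drift} to $-u$ and $-v$ with $\lambda=k/20$, stopping at $t^*$ or when $\min(u,v)<1/2$. With probability $1-o(1)$, we get $u,v\ge1/2$ from then until time $\min(t^*,T)$.

Call a hub update \emph{wrong} if it sets a hub of $X$ to $-1$ or a hub of $Y$ to $+1$. From time $t_1-\tau$ on, if the cut is calm and $u,v\ge1/2$, an update is wrong with probability at most $\exp(-k^{1/4}/3)$. So with probability $1-o(1)$ there is no wrong update between $t_1-\tau$ and $\min(t^*,T)$. With probability $1-o(1)$, every hub is also picked during $[t_1-\tau,t_1)$.

Suppose that $\mathcal{E}$ and all these events hold. Then $t^*>t_1$, and at time $t_1$ all of $X$ is $+1$ and all of $Y$ is $-1$. The hubs keep these signs until time $\min(t^*,T)$. During this period every page has $h_z=0$, so no update is forced. By $\mathcal{E}$, the cut stays calm, and $t^*>T$. \hfill$\Box$

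\section{Quantum Annealing}\label{sec:quantum}

We return to {\sc Layered}$(L,N)$ and multiply all weights by $\Lambda=1/(\eps\mu_1)$. A pair edge at level $j$ now has weight $a_j=4^{j-1}$, and its endpoints have weighted degree $a_j(1+1/\eps)$. In this section $L$ is fixed, and implicit constants may depend on it. In particular $n$ and $\Lambda$ are $O(N)$.

\begin{Lem}\label{lem:quantum}
If $N^3\le T\le e^{N/20}$, then with probability $1-O(1/N)$ the adiabatic algorithm outputs a cut in which every pair is split.
\end{Lem}

\begin{myproof} (of Theorem~\ref{thm:quantum})
If every pair is split then $M_A=M_B=0$, so by~(\ref{eq:value}) the value is at most $0.5+\eps$. Choose $L$ with $2\eps\le\delta$. Take $N=\min(\lfloor T^{1/3}\rfloor,\lfloor n/4^{L+1}\rfloor)$, and use as many disjoint copies of the graph as fit in $n$ vertices. The copies evolve independently. For small enough $c$, the hypothesis of Lemma~\ref{lem:quantum} holds and its error probability is below $\delta/2$.
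\end{myproof}

\subsection{Preliminaries}

Swapping the two qubits of a pair commutes with $H(s)$ and fixes the initial state. So we may restrict each pair to its symmetric subspace, which has the basis
\[
\mathsf{S}=\tfrac1{\sqrt2}(|01\rangle+|10\rangle),\qquad
\mathsf{E}=\tfrac1{\sqrt2}(|00\rangle+|11\rangle),\qquad
\mathsf{O}=\tfrac1{\sqrt2}(|00\rangle-|11\rangle).
\]
Put $\gamma=2(1-s)$ and $\omega_j=\sqrt{s^2a_j^2+\gamma^2}$. Note that $\omega_j\ge\omega_1\ge\max(\gamma,0.89)$. The Hamiltonian of a single pair at level $j$ is $sa_jZZ'-(1-s)(X+X')$. It has eigenvalues $-\omega_j$, $sa_j$ and $\omega_j$, with respective eigenvectors
\[
\mathsf{g}=\cos\vartheta_j\,\mathsf{S}+\sin\vartheta_j\,\mathsf{E},\qquad \mathsf{O},\qquad \mathsf{e}=-\sin\vartheta_j\,\mathsf{S}+\cos\vartheta_j\,\mathsf{E}.
\]
Here $\vartheta_j$ is a smooth function of $s\in[0,1]$, and
\[
\sin^2\vartheta_j=\frac12\Bigl(1-\frac{sa_j}{\omega_j}\Bigr)\le\frac{\gamma^2}{2\omega_j^2}.
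\]
At $s=0$ we have $\mathsf{g}=|{+}{+}\rangle$, and at $s=1$ we have $\mathsf{g}=\mathsf{S}$.

For a pair $p$, we write $\mu_p,a_p,\omega_p,\vartheta_p$ for the values at its level. Let $\nu_p=1-|\mathsf{g}\rangle\langle\mathsf{g}|$ act on $p$, and let $\N=\sum_p\nu_p$ count the excited pairs. Let $\Omega$ be the state with every pair in $\mathsf{g}$. Up to a scalar, $H(s)=K+V$. The term $K$ is the sum of the pair Hamiltonians, shifted so that $K\Omega=0$. It commutes with $\N$ and satisfies $K\ge\sum_p\omega_p\nu_p$. The other term is
\[
V=s\Lambda M_AM_B,\qquad M_A=\sum_{v\in A}\mu_vZ_v,\qquad M_B=\sum_{v\in B}\mu_vZ_v .
\]
It changes $\N$ by at most $2$.

\begin{Def}[The well.]
The \emph{well} is the subspace on which $\N\le N$. Let $\Pi$ be the projection onto it, and let $H_w=\Pi(K+V)\Pi$ act on the well. Put $\|\phi\|_*^2=\ip{\phi}{K\phi}+\omega_1\|\phi\|^2$ and $W=e^{\N/10}$.
\end{Def}

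The next claim is where the levels are used.

\begin{claim}\label{clm:form}
For $\phi,\phi'$ in the well and all $s$, we have $|\ip{\phi}{V\phi'}|\le0.024\,\|\phi\|_*\|\phi'\|_*$.
\end{claim}

\begin{myproof}
On a pair, $Z+Z'=2(|\mathsf{E}\rangle\langle\mathsf{O}|+|\mathsf{O}\rangle\langle\mathsf{E}|)$. So $M_A=J+J^\dagger+F$, where
\[
J=\sum_{p\subset A}c_p\,|\mathsf{g}\rangle\langle\mathsf{O}|_p,\qquad c_p=2\mu_p\sin\vartheta_p,\qquad
F=\sum_{p\subset A}2\mu_p\cos\vartheta_p\,(|\mathsf{e}\rangle\langle\mathsf{O}|+|\mathsf{O}\rangle\langle\mathsf{e}|)_p .
\]
By Cauchy--Schwarz, $\|J\phi\|^2\le(\sum_pc_p^2/\omega_p)\ip{\phi}{K\phi}$. Also $JJ^\dagger-J^\dagger J\le\sum_pc_p^2$.

Put $\kappa=1/(\eps L)=10^{-3}$. For $0<s<1$, the numbers $y_j=sa_j/\gamma$ form a geometric sequence with ratio $4$, so $\sum_j\min(y_j,1/y_j)\le3$. Since $s\Lambda\cdot4\mu_j^2n_j=2\kappa sa_j$, we get
\[
s\Lambda\sum_p\frac{c_p^2}{\omega_p}\le\kappa\sum_j\frac{y_j}{(1+y_j^2)^{3/2}}\le3\kappa,\qquad
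s\Lambda\sum_pc_p^2\le\kappa\gamma\sum_j\frac{y_j}{1+y_j^2}\le3\kappa\omega_1 .
\]
At $s=0$ and $s=1$ both left sides vanish. Hence $s\Lambda\|J\phi\|^2$ and $s\Lambda\|J^\dagger\phi\|^2$ are at most $3\kappa\|\phi\|_*^2$.

The operator $F$ commutes with every $\nu_p$, and on a joint eigenspace its norm is at most $2\sum_p\mu_p\nu_p$. In the well, $\sum_p\mu_p\nu_p\le N\mu_L=1/(2L)$. Moreover $s\Lambda\sum_p\mu_p\nu_p=\sum_psa_p\nu_p/\eps\le K/\eps$. Multiplying these bounds gives $s\Lambda\|F\phi\|^2\le2\kappa\|\phi\|_*^2$.

Altogether $s\Lambda\|M_A\phi\|^2\le(2\sqrt3+\sqrt2)^2\kappa\|\phi\|_*^2\le24\kappa\|\phi\|_*^2$, and the same holds for $M_B$. The claim follows from $\ip{\phi}{V\phi'}=s\Lambda\ip{M_A\phi}{M_B\phi'}$.
\end{myproof}

\begin{claim}\label{clm:gap}
The lowest eigenvalue $E_0$ of $H_w$ is at most $0$, and all its other eigenvalues are at least $1/2$. If $y$ is in the well and $(H_w-E_0)y=f$, then $\|Wy\|\le2(\|y\|+\|Wf\|)$.
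\end{claim}

\begin{myproof}
We have $\ip{\Omega}{H_w\Omega}=0$. For a unit vector $\phi\perp\Omega$ in the well, $\ip{\phi}{K\phi}\ge\omega_1$. Claim~\ref{clm:form} then gives $\ip{\phi}{H_w\phi}\ge0.95\,\omega_1>1/2$. The min-max principle proves the first statement.

Write $V=\sum_{r=-2}^2V_r$, where $V_r$ changes $\N$ by $r$. Then $V_r$ is the average of $e^{-ir\alpha}e^{i\alpha\N}Ve^{-i\alpha\N}$ over $\alpha\in[0,2\pi]$. Since $e^{i\alpha\N}$ preserves the well and the norm $\|\cdot\|_*$, each $V_r$ obeys the bound of Claim~\ref{clm:form}. So $WVW^{-1}=\sum_re^{r/10}V_r$ obeys it with the constant $5e^{0.2}\cdot0.024<1/6$.

Let $z=Wy$. Then $\ip{\Omega}{z}=\ip{\Omega}{y}$, and so $\ip{z}{Kz}\ge\omega_1(\|z\|^2-\|y\|^2)$. Using $E_0\le0$, we get
\[
\|z\|\,\|Wf\|\ \ge\ \mathrm{Re}\,\ip{z}{(K+WVW^{-1}-E_0)z}\ \ge\ \tfrac23\omega_1\|z\|^2-\tfrac56\omega_1\|y\|^2 .
\]
Since $\omega_1\ge0.89$, this implies the second statement.
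\end{myproof}

\subsection{Proof of Lemma~\ref{lem:quantum}}

We write all states and operators in the moving product basis built from $\mathsf{g},\mathsf{O},\mathsf{e}$. In this basis $\Omega$, $\N$, $\Pi$ and $W$ do not depend on $s$, and $\widehat H=K+V$ is a real symmetric matrix. Up to a global phase, the state $\phi(s)$ of the algorithm satisfies
\[
i\phi'=(T\widehat H+D)\phi,\qquad\phi(0)=\Omega .
\]
The term $D$ comes from the motion of the basis. It is $i$ times a real antisymmetric matrix, and is a sum of single-pair operators of norm $O(1)$.

The operators $\widehat H,\widehat H',\widehat H'',D,D'$ all have norm $O(N)$ and change $\N$ by at most $2$. Therefore they still have norm $O(N)$ after conjugation by $W$.

By Claim~\ref{clm:gap}, $H_w$ has a simple ground state, which we take to be a real unit vector $\psi(s)$ depending smoothly on $s$. At $s=0$ and at $s=1$ we have $V\Omega=0$. So $\Omega$ is then an eigenvector with eigenvalue $0$, and $\psi=\pm\Omega$. We choose the sign so that $\psi(0)=\Omega$.

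Since $\psi$ is real, both $\psi'$ and $\Pi D\psi$ are orthogonal to it. Hence there is a unique $\chi\perp\psi$ in the well with
\begin{equation}\label{eq:chi}
(H_w-E_0)\chi=i\psi'-\Pi D\psi .
\end{equation}
The gap is at least $1/2$. So the inverse of $H_w-E_0$ on the complement of $\psi$ has norm at most $2$, and its derivative has norm $O(N)$. It follows that $\|\psi'\|$ and $\|\chi\|$ are $O(N)$, and that $\|\psi''\|$ and $\|\chi'\|$ are $O(N^2)$.

We now apply the weighted bound of Claim~\ref{clm:gap} three times.
\begin{itemize}
\item The equation $(H_w-E_0)\psi=0$ gives $\|W\psi\|\le2$.
\item Its derivative, $(H_w-E_0)\psi'=-(H_w'-E_0')\psi$, gives $\|W\psi'\|=O(N)$.
\item Equation~(\ref{eq:chi}) then gives $\|W\chi\|=O(N)$.
\end{itemize}

Consider the approximate solution $\widetilde\phi(s)=\exp(-iT\int_0^sE_0)\,(\psi+\chi/T)$. By~(\ref{eq:chi}), the residual $i\widetilde\phi'-(T\widehat H+D)\widetilde\phi$ is a phase times
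\[
\frac{i\chi'-D\chi}{T}-(1-\Pi)\bigl(T\widehat H\psi+\widehat H\chi+D\psi\bigr).
\]
The first term has norm $O(N^2/T)$. Since $\|(1-\Pi)W^{-1}\|\le e^{-N/10}$, the second has norm $O((TN+N^2)e^{-N/10})$. Both are $O(1/N)$ for $N^3\le T\le e^{N/20}$.

The true evolution is unitary, so $\|\phi(1)-\widetilde\phi(1)\|$ is at most the initial error plus the integral of the norm of the residual. Also $\|\chi\|/T=O(1/N^2)$. Hence $\phi(1)$ is within $O(1/N)$ of a phase times $\Omega$. At $s=1$, the state $\Omega$ has every pair in $\mathsf{S}$, so every pair is split. \hfill$\Box$

\section{Conclusions and Further Work}

Annealing joins linear programming hierarchies on the list of techniques that do not improve on a random cut in the worst case. The cause of its failure on our graphs is a single global control, whether a temperature, a threshold or a transverse field, applied to vertices of very different degrees. A random walk divides by the degree at every step, and does not have this difficulty.

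The theorems do not cover algorithms that rescale each gain by the degree, visit vertices in a fixed order, keep tabu lists, flip clusters, or clone promising states. They also say nothing about regular graphs. On simple graphs we handle only slow cooling, and it is possible that a schedule with reheating always beats $0.5$ there. In the quantum case we treat the standard linear interpolation. Rapidly varying fields, and QAOA of polynomial depth, can drive several levels at once. Deciding whether these beat $0.5$ on every graph appears to need a different construction.

\end{document}
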